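\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=0.8in]{geometry}

\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathrm{T}}
\newcommand{\divh}{\operatorname{div}_h}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}

\title{Nonnegativity-preserving finite element methods for SPDEs with conservative noise: an order barrier and a method of arbitrary spatial order}
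\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonnegativity-preserving discretizations of the stochastic Fokker--Planck equation with transport noise. We first prove a stochastic counterpart of Godunov's theorem. No linear nonnegativity-preserving semidiscretization converges. For pure transport, every linear, nonnegativity-preserving, conservative one-step method with $h^{-d}$ unknowns and time step $\tau$ has an error of at least $c\min\{1,h^2/\tau\}$, and this is sharp. We then construct a nonlinear finite element method that overcomes the barrier at the cost of one linear solve per step. For every polynomial degree $r$, mesh and time step, it is nonnegative, locally conservative and contractive in the Hellinger distance. On shape-regular meshes, with no angle condition and no relation between $h$ and $\tau$, it converges with spatial order $r$ for elliptic diffusion and with order $r-1$ for degenerate diffusion. Vacuum is allowed, with an arbitrarily small loss of order in the elliptic case.
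\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this article is the stochastic partial differential equation (SPDE)
\begin{equation}\label{eq:spde}
\dd u=\nabla\cdot(a\nabla u-bu)\dd t-\sum_{k=1}^M\nabla\cdot(\sigma_k u)\circ\dd B_k
\end{equation}
(see Section~\ref{sec:cont} for the precise setting). Its solution is the density of infinitely many diffusing particles that share a common noise $B$. It remains nonnegative, and its mass is conserved. Our aim is to understand which numerical methods can inherit these two properties, and to construct one that does so with no restriction on the mesh, the polynomial degree or the time step.

Our starting point is the work of Djurdjevac, Le Bris and S\"uli \cite{DLS} on the equation $\dd u-\Delta u\dd t=f(u)\dd W$. They showed that mass-lumped piecewise affine elements on a weakly acute triangulation preserve nonnegativity and converge with first order. A fully discrete version is analyzed in \cite{HLD}, following the finite difference scheme of \cite{BCU}. Both \cite{DLS} and \cite{HLD} are presented as steps towards equations for particle densities, such as the Dean--Kawasaki equation, where negative values are known to limit the accuracy of approximations \cite{CF,DDP}. In those equations the noise stands under a divergence, and \eqref{eq:spde} is the basic linear equation of this type. Two questions arise:
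\begin{itemize}
\item[(i)] can the monotone construction of \cite{DLS} be carried over to conservative noise; and
\item[(ii)] if not, can nonnegativity and conservation be combined with stability and high order in some other way?
\end{itemize}

For deterministic equations the limitations of linear monotone methods are classical \cite{Godunov,MW}; see \cite{BJK} for finite elements. High order is recovered there by nonlinear limiters or constraints \cite{ZS,BGPV}. For gradient noise, the difference schemes of \cite{Gyongy,FKP} and the discontinuous Galerkin schemes of \cite{CK} do not guarantee nonnegativity. Monotone or bound-preserving schemes have been obtained by regularizing the Brownian path or by bounding its increments \cite{Seeger,Woodfield}. We are not aware of a lower bound valid for all linear monotone methods, nor of a nonnegativity-preserving method for \eqref{eq:spde} with proven high order.

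Our first contribution is a negative answer to (i). Linear nonnegativity-preserving semidiscretizations do not converge at all (Theorem~\ref{thm:semi}). Fully discrete conservative ones are subject to a reverse CFL condition: for pure transport in $d$ dimensions, with $N=h^{-d}$ unknowns, their error is at least $c\min\{1,h^2/\tau\}$ (Theorem~\ref{thm:barrier}). The term $h^2/\tau$ is familiar from upper bounds for semi-Lagrangian schemes \cite{FF}. We show that it cannot be avoided, and we assume nothing about the mesh, the stencil or consistency. The proof views a monotone method as a Markov chain with $N$ states that has to remember a Brownian motion. This viewpoint is related to quantization \cite{GL} and to memory lower bounds for streaming algorithms \cite{BGW}.

Our second contribution is a positive answer to (ii). We apply a Crank--Nicolson step to the \emph{square root} of the density, square the result, and return the dissipated energy to the nodes at which it was dissipated. The resulting method is nonnegative, locally conservative and contractive in the Hellinger distance, unconditionally (Theorem~\ref{thm:structure}). It attains any prescribed spatial order on general shape-regular meshes, even for degenerate diffusion and compactly supported data (Theorem~\ref{thm:error}). It also converges for every nonnegative integrable initial datum (Corollary~\ref{cor:L1}). In particular, it applies to the lumped piecewise affine elements of \cite{DLS} without weak acuteness.

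Discretizing \emph{advection} by a unitary scheme for the square root is not our idea; see \cite{JV,JM}. Diffusion is included in \cite{WL} by passing to density matrices, which squares the number of unknowns. The square-root variable is used in \cite{MSS} to obtain a contraction semigroup for the quantum drift-diffusion equation. The nodewise treatment of diffusion given here, and its error analysis, appear to be new.

The remainder of the article is arranged as follows. Section~\ref{sec:cont} describes the continuous problem and the regularity of roots of its solution. The barrier is proved in Section~\ref{sec:barrier}. Section~\ref{sec:method} defines the method, Section~\ref{sec:structure} establishes its structural properties, and Section~\ref{sec:error} contains the error analysis.

\section{The continuous problem}\label{sec:cont}

We consider \eqref{eq:spde} on $D\times(0,T]$ with a deterministic initial datum $u_0$, under the following standing hypotheses:
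\begin{itemize}
\item[(a)] $D=\R^d/\mathbb{Z}^d$, with $d\ge1$;
\item[(b)] $B_1,\dots,B_M$ are independent Brownian motions, with natural filtration $(\mathcal F_t)$, and $\circ$ denotes Stratonovich integration;
\item[(c)] $b,\sigma_1,\dots,\sigma_M$ are smooth vector fields, and $a=\alpha\alpha^\T$ for a smooth matrix field $\alpha$ with columns $\alpha_l$.
\end{itemize}
The matrix $a$ may be singular or zero. We write $\|\cdot\|$ for the norm of $L^2(D)$, and we put $\tau=T/n_T\le1$, $t_n=n\tau$ and $\delta B^n=B(t_{n+1})-B(t_n)$.

Let $B'_l$ be further independent Brownian motions, and let $\E'$ denote expectation with respect to them alone. We use the following standard facts from \cite[Chapters 4 and 6]{Kunita}. The equation
\[
\dd X=\Big(b+\sum_l\alpha_l\,\nabla\cdot\alpha_l\Big)(X)\dd t+\sum_k\sigma_k(X)\circ\dd B_k+\sqrt2\sum_l\alpha_l(X)\circ\dd B_l'
\]
generates a flow $X_t$ of smooth diffeomorphisms of $D$. With $Y_t=X_t^{-1}$ and $J_t=\det\nabla Y_t>0$, all moments of $\|\nabla Y_t\|_{C^m}$ and $\|1/J_t\|_\infty$ are bounded on $[0,T]$, for every $m$. For smooth $u_0$, the unique smooth solution of \eqref{eq:spde} is
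\begin{equation}\label{eq:rep}
u(t)=\E'[u_0(Y_t)J_t].
\end{equation}
We take \eqref{eq:rep} as the definition of the solution for $u_0\in L^1(D)$. The reverse triangle inequality for the norm $(\E'|\cdot|^2)^{1/2}$ and a change of variables show that two nonnegative solutions satisfy
\begin{equation}\label{eq:hell}
\big\|\sqrt{u(t)}-\sqrt{\tilde u(t)}\big\|\le\big\|\sqrt{u_0}-\sqrt{\tilde u_0}\big\|\qquad\text{almost surely.}
\end{equation}
The left-hand side is the Hellinger distance. Convergence rates will be proved under a hypothesis on the initial datum alone.

\begin{assumption}[Regularity of the initial datum]\label{ass:reg}
The function $u_0$ is smooth and nonnegative, and for every multi-index $\beta$ and every $\delta\in(0,1)$ there is a constant $C$ such that $|\partial^\beta u_0|\le Cu_0^{1-\delta}$.
\end{assumption}

This holds for every smooth strictly positive function. It also holds for the bump functions $\exp(-1/g)\mathbf 1_{\{g>0\}}$ with $g$ smooth. Conditions of this kind are studied in \cite{RSH}.

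For $\eps\in(0,1]$, let $u_\eps>0$ be the solution with initial datum $u_0+\eps^2$, and put $\chi=\sqrt{u_\eps}$. For a random function $Z$ on $D$, we write $Z=\OO(\lambda)$ if
\[
\E\|Z\|_{C^m}^p\le C_{m,p}\lambda^p\qquad\text{for all } m\ge0,\ 1\le p<\infty,
\]
with constants independent of time, $\eps$, $\tau$ and the mesh size. For random numbers and arrays we use the same notation with the maximum norm. By H\"older's inequality, $\OO(\lambda)\OO(\lambda')=\OO(\lambda\lambda')$. Let $\mathfrak A$ be the algebra generated by the smooth deterministic functions on $D$ and the processes $\partial^\beta (u_\eps^s)$, with $s>0$ and $\beta$ arbitrary.

\begin{proposition}\label{prop:reg}
Under Assumption~\ref{ass:reg}, every $Z\in\mathfrak A$ satisfies $Z(t)=\OO(1)$ and
\[
\dd Z=Z_0\dd t+\sum_kZ_k\circ\dd B_k\qquad\text{with } Z_0,\dots,Z_M\in\mathfrak A.
\]
Moreover $\|1/\chi(t)\|_\infty=\OO(1/\eps)$, and $\|1/\chi(t)\|_\infty=\OO(1)$ if $\min u_0>0$.
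\end{proposition}

\begin{proof}
The function $g=u_0+\eps^2$ satisfies Assumption~\ref{ass:reg} uniformly in $\eps$. By the chain rule,
$|\partial^\beta(g(Y_t)J_t)|\le\Lambda\,(g(Y_t)J_t)^{1-\delta}$,
where $\Lambda$ is independent of $x$ and has bounded moments of all orders. H\"older's inequality in \eqref{eq:rep} gives
\[
|\partial^\beta u_\eps|\le(\E'\Lambda^{1/\delta})^\delta\,u_\eps^{1-\delta}.
\]
For $\beta=0$ this shows that $\|u_\eps\|_\infty=\OO(1)$. For $\beta\neq0$, the derivative $\partial^\beta (u_\eps^s)$ is a linear combination of terms $u_\eps^{s-j}\partial^{\beta_1}u_\eps\cdots\partial^{\beta_j}u_\eps$ with $j\le|\beta|$. Each is bounded by $\OO(1)\,u_\eps^{s-j\delta}$. Choosing $\delta\le s/|\beta|$ proves that $u_\eps^s=\OO(1)$.

Next, the Stratonovich chain rule shows that $Z=u_\eps^s$ satisfies
\begin{equation}\label{eq:power}
\begin{aligned}
\dd Z={}&\Big(\nabla\cdot(a\nabla Z)+\tfrac{4(1-s)}{s}\big|\alpha^\T\nabla u_\eps^{s/2}\big|^2-b\cdot\nabla Z-sZ\,\nabla\cdot b\Big)\dd t\\
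&-\sum_k\big(\sigma_k\cdot\nabla Z+sZ\,\nabla\cdot\sigma_k\big)\circ\dd B_k .
\end{aligned}
\end{equation}
All coefficients belong to $\mathfrak A$, and this property passes to derivatives and products. Finally, $1/u_\eps\le(\min g)^{-1}\E'\|1/J_t\|_\infty$ by Jensen's inequality.
\end{proof}

For a vector field $v$ we introduce the skew-symmetric operator
\[
L_vg=-\tfrac12\big(v\cdot\nabla g+\nabla\cdot(vg)\big).
\]
It satisfies $[L_v,L_w]=-L_{[v,w]}$. For $s=1/2$, equation \eqref{eq:power} reads
\begin{equation}\label{eq:chi}
\dd\chi=\Big(\nabla\cdot(a\nabla\chi)+L_b\chi+\frac{|\alpha^\T\nabla\chi|^2}{\chi}\Big)\dd t+\sum_kL_{\sigma_k}\chi\circ\dd B_k .
\end{equation}

\section{An order barrier for linear methods}\label{sec:barrier}

The obstruction is already present in the constant-coefficient problem
\begin{equation}\label{eq:model}
\dd u=\kappa\Delta u\dd t-\sum_{k=1}^d\partial_ku\circ\dd B_k,\qquad\kappa\ge0,
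\end{equation}
whose solution is $u(x,t)=(\mathrm e^{\kappa t\Delta}u_0)(x-B(t))$.

\subsection{Semidiscrete methods}

A spatial discretization leads to a system of It\^o equations
\begin{equation}\label{eq:sde}
\dd U=F(U)\dd t+\sum_kH_k(U)\dd B_k\qquad\text{in }\R^N.
\end{equation}
Part (a) of the next theorem is elementary. It does not refer to a particular SPDE, so it also applies to discretizations of the Dean--Kawasaki equation. Part (b) does not require conservation of mass.

\begin{theorem}\label{thm:semi}
Suppose that \eqref{eq:sde} has Lipschitz coefficients and leaves $\R^N_{\ge0}$ invariant.
\begin{itemize}
\item[\rm(a)] If solutions in $\R^N_{\ge0}$ obey the comparison principle and conserve $\sum_im_iU_i$, where $m_i>0$, then every $H_k$ vanishes on $\R^N_{\ge0}$.
\item[\rm(b)] Let $F$ and the $H_k$ be linear, and let $u$ solve \eqref{eq:model} with $u_0=2+\cos2\pi x_1$. Then, for any deterministic $U(0)\ge0$ and any nonnegative $\varphi_1,\dots,\varphi_N\in L^2(D)$,
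\[
\E\Big\|\sum_iU_i(T)\varphi_i-u(T)\Big\|^2\ge2\pi^4T^2\mathrm e^{-4\pi^2(1+2\kappa)T}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $Z\geq0$ be an It\^o process with $Z(0)=0$ and continuous coefficients. Its noise coefficients vanish at $t=0$, since otherwise $Z(t)/\sqrt t$ would converge in law to a nondegenerate centred Gaussian.

(a) Given $U\ge0$, let $U^{(i)}$ be obtained by setting all components except the $i$-th to zero. We apply the preceding observation three times. Comparison gives $H_{k,i}(U)=H_{k,i}(U^{(i)})$. Invariance gives $H_{k,j}(U^{(i)})=0$ for $j\ne i$. Conservation then gives $H_{k,i}(U^{(i)})=0$.

(b) As in (a), invariance forces the matrices $H_k$ to be diagonal. Since $\E U(t)=\mathrm e^{tF}U(0)$, the matrix $\mathrm e^{tF}$ has nonnegative entries. By Girsanov's theorem and the Lie product formula,
\[
\E\big[U(T)\,\mathrm e^{\theta B_1(T)-\theta^2T/2}\big]=\mathrm e^{T(F+\theta H_1)}U(0)=\lim_{j\to\infty}\big(\mathrm e^{TF/j}\mathrm e^{\theta TH_1/j}\big)^jU(0).
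\]
Each component is a limit of nonnegative combinations of exponentials in $\theta$, and is therefore convex in $\theta$. Differentiating twice at $\theta=0$ gives $\E[U(T)\,\Xi]\ge0$, where $\Xi=B_1(T)^2-T$. On the other hand,
\[
\E[u(x,T)\,\Xi]=-4\pi^2T^2\mathrm e^{-2\pi^2(1+2\kappa)T}\cos2\pi x_1 .
\]
We subtract, apply the Cauchy--Schwarz inequality with $\E\,\Xi^2=2T^2$, and integrate over $\{\cos2\pi x_1>0\}$.
\end{proof}

\subsection{Fully discrete methods}

\begin{definition}\label{def:lin}
A \emph{linear monotone conservative method} with $N$ unknowns and $n_T$ steps consists of:
\begin{itemize}
\item finite nonnegative measures $\varrho_1,\dots,\varrho_N$ and probability densities $\varphi_1,\dots,\varphi_N$ on $D$;
\item random $N\times N$ matrices $Q_1,\dots,Q_{n_T}$ with nonnegative entries and unit column sums, where $Q_n$ is a measurable function of the path $(B(t)-B(t_{n-1}))_{t\in[t_{n-1},t_n]}$.
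\end{itemize}
Its approximation of $u(T)$ is
\[
Su_0=\sum_i\big(Q_{n_T}\cdots Q_1U^0\big)_i\,\varphi_i,\qquad U^0_i=\int_D u_0\dd\varrho_i .
\]
\end{definition}

The unknowns are the masses attached to the degrees of freedom. The definition covers explicit and implicit schemes, arbitrary stencils, splitting, substeps, and the use of iterated integrals. It does not cover particle methods, whose nodes retain the history of the noise.

\begin{theorem}\label{thm:barrier}
There is a constant $c=c(d,T)>0$ with the following property. Apply any method of Definition~\ref{def:lin} to \eqref{eq:model}, and let $\mathcal E$ be the maximum of $\E\|Su_0-u(T)\|_{L^1(D)}$ over the initial data $1$, $2+\cos2\pi x_l$ and $2+\sin2\pi x_l$, $l=1,\dots,d$. Then
\[
\mathcal E+\kappa\ge c\,\min\{1,\,n_TN^{-2/d}\}.
\]
\end{theorem}

\begin{proof}
We may assume that $\mathcal E\le1/2$. The number $\mathfrak m=\sum_i\varrho_i(D)=\int_DS1\dd x$ satisfies $|\mathfrak m-1|\le\mathcal E$.

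\smallskip\noindent{\bf Step 1:} We express the error as a loss of information. Let $(\xi,Z_0)\in D\times\{1,\dots,N\}$ be independent of $B$, with law $\varrho_i(\mathrm dx)/\mathfrak m$. Using fresh independent randomness each time, draw $Z_n$ from column $Z_{n-1}$ of $Q_n$, and finally draw $\xi'$ from the density $\varphi_{Z_{n_T}}$. For bounded measurable $g$,
\begin{equation}\label{eq:chain}
\E\int_D(Su_0)(x)\,g(x,B(T))\dd x=\mathfrak m\,\E\big[u_0(\xi)\,g(\xi',B(T))\big].
\end{equation}
Let $\mathsf e(x)=(\mathrm e^{2\pi\mathrm ix_l})_{l=1}^d\in\mathbb C^d$. With componentwise multiplication, define
\[
y_n=\E\big[\mathsf e(\xi+B(t_n))\,\big|\,Z_n\big],\qquad\tilde y_n=y_{n-1}\,\mathsf e(\delta B^{n-1}).
\]
The randomness used in the $n$-th step is independent of the past. Hence $\tilde y_n$ is the conditional expectation of $\mathsf e(\xi+B(t_n))$ given $Z_{n-1}$ and that randomness. These determine $Z_n$, so
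\begin{equation}\label{eq:loss}
y_n=\E[\tilde y_n\,|\,Z_n],\qquad\ell_n:=\E|\tilde y_n-y_n|^2=\E|y_{n-1}|^2-\E|y_n|^2 .
\end{equation}
Put $\lambda=d-\E|y_{n_T}|^2$. Then $\sum_n\ell_n\le\lambda$ and $d-\E|y_0|^2\le\lambda$.

By linearity, the error for the datum $u_0=\mathsf e_l$ is at most $5\mathcal E$. Taking $g=\overline{\mathsf e_l}(x-B(T))$ in \eqref{eq:chain} gives
\[
\Big|\mathfrak m\,\E\big[\mathsf e_l(\xi+B(T))\,\overline{\mathsf e_l}(\xi')\big]-\mathrm e^{-4\pi^2\kappa T}\Big|\le5\mathcal E .
\]
Given $Z_{n_T}$, the point $\xi'$ is independent of $(\xi,B)$. Therefore $\E|y_{n_T,l}|\ge \mathrm e^{-4\pi^2\kappa T}-6\mathcal E$, and
\begin{equation}\label{eq:lambda}
\lambda\le C(\mathcal E+\kappa).
\end{equation}
It remains to prove that $\sum_n\ell_n\ge cn_TN^{-2/d}$ whenever $\lambda$ is below a constant $\lambda_0(d,T)$.

\smallskip\noindent{\bf Step 2:} We show that the phases of $y_n$ are spread over $D$ for many $n$. Let $\vartheta(y)\in D$ be the vector of arguments of $y\in\mathbb C^d$ divided by $2\pi$, with $\arg 0=0$. Let $\eta(y)=\prod_l\eta_0(|y_l|)$, where $\eta_0$ is smooth with values in $[0,1]$, vanishes on $[0,1/4]$ and equals $1$ on $[1/2,\infty)$. For $t\in[t_n,t_{n+1})$, define a nonnegative measure $\nu_t$ on $D$ by
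\[
\int g\dd\nu_t=\E\big[\eta(y_n)\,g\big(\vartheta(y_n)+B(t)-B(t_n)\big)\big].
\]
Between grid times, $\nu_t$ evolves by the heat kernel $p_t$ of $\frac12\Delta$. At $t_n$ its jump is given by
\[
\int g\dd(\nu_{t_n-}-\nu_{t_n})=\E[\hat g(\tilde y_n)-\hat g(y_n)],\qquad\hat g=\eta\cdot(g\circ\vartheta).
\]
For smooth $g$, we expand $\hat g$ about $y_n$ with an integral remainder of second order. The linear term has mean zero by \eqref{eq:loss}. The second derivatives of $\hat g$ are combinations of $(\partial^\beta g)\circ\vartheta$, $|\beta|\le2$, with bounded coefficients. Thus
\[
\nu_{t_n-}-\nu_{t_n}=\sum_{|\beta|\le2}\partial^\beta\omega_{n,\beta}
\]
for signed measures $\omega_{n,\beta}$ of total variation at most $C\ell_n$. Away from the grid times, therefore,
\[
\nu_t=p_t*\nu_0-\mathcal W(t),\qquad \mathcal W(t)=\sum_{0<t_n<t}\ \sum_{|\beta|\le2}\partial^\beta p_{t-t_n}*\omega_{n,\beta}.
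\]

We now use the parabolic Calder\'on--Zygmund estimate (see \cite{FR} or \cite[Chapter I]{Stein}): for $|\beta|\le2$, the map $f\mapsto\partial^\beta\int_0^tp_{t-s}*f(s)\dd s$ is of weak type $(1,1)$ on $(0,T)\times D$. The periodic statement follows from the Euclidean one, because the distant periods contribute a bounded kernel. We apply it to mollifications of the space-time measures $\sum_n\delta_{t_n}\otimes\omega_{n,\beta}$. The images converge pointwise away from the grid times, so Fatou's lemma gives
\begin{equation}\label{eq:CZ}
\big|\{(t,x)\in(0,T)\times D:|\mathcal W(t,x)|>s\}\big|\le C\lambda/s\qquad\forall\,s>0 .
\end{equation}

We have $\nu_0(D)\ge1-\sum_l\mathbb P(|y_{0,l}|<1/2)\ge1-4\lambda/3$. If $\lambda\le3/8$, it follows that $p_t*\nu_0\ge2c_0$ on $[T/2,T]\times D$, for some $c_0=c_0(d,T)>0$. Choose $\lambda_0\le3/8$ so small that the bound \eqref{eq:CZ} with $s=c_0$ is at most $T/8$. Then, for a set of times $t$ of measure at least $T/4$, we have $\nu_t\ge c_0$ on a set $A_t$ with $|A_t|\ge1/2$.

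This set of times meets at least $n_T/4$ of the intervals $(t_{n-1},t_n)$. For each such $n$,
\begin{equation}\label{eq:spread}
\nu_{t_n-}\ge c_0f_n,\qquad0\le f_n\le1,\qquad\int_Df_n\dd x\ge\tfrac12,
\end{equation}
where $f_n=p_{t_n-t}*\mathbf 1_{A_t}$.

\smallskip\noindent{\bf Step 3:} We bound the loss in each of these steps from below. The variable $\vartheta(y_n)$ takes values in a deterministic set $\Theta_n$ of at most $N$ points. If $\eta(\tilde y_n)>0$, then every component of $\tilde y_n$ has modulus at least $1/4$, and so $|\tilde y_n-y_n|\ge c\operatorname{dist}(\vartheta(\tilde y_n),\Theta_n)$. Consequently,
\[
\ell_n\ge c\int_D\operatorname{dist}(x,\Theta_n)^2\dd\nu_{t_n-}(x).
\]
The balls of radius $\frac12(4N)^{-1/d}$ about the points of $\Theta_n$ cover a volume of at most $1/4$. By \eqref{eq:spread}, their complement has $\nu_{t_n-}$-measure at least $c_0/4$. Hence $\ell_n\ge cN^{-2/d}$ for at least $n_T/4$ indices $n$. We conclude that $\lambda\ge\min\{\lambda_0,cn_TN^{-2/d}\}$, and \eqref{eq:lambda} completes the proof.
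\end{proof}

\begin{remark}
The bound is sharp for $\kappa=0$. On a uniform grid with $N=h^{-d}$ nodes, let each step shift the multilinear interpolant by the Brownian increment and sample it again. This method satisfies Definition~\ref{def:lin} and is nonexpansive in the maximum norm. Each step adds an interpolation error $O(h^2)$, so $\mathcal E\le Cn_Th^2$.

For $\kappa=0$, convergence of a linear monotone conservative method therefore requires $\tau\gg h^2$. For small $\kappa>0$ it requires $\tau\gtrsim h^2/\kappa$. Balancing $h^2/\tau$ against a temporal error $\tau^{1/2}$ gives at best the order $h^{2/3}$, whatever the polynomial degree.
\end{remark}

\section{The square-root finite element method}\label{sec:method}

Section~\ref{sec:barrier} suggests giving up linearity and the comparison principle. The stability property that we retain instead is \eqref{eq:hell}.

\subsection{Finite elements with a diagonal mass matrix}

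Let $\mathcal T_h$ be a conforming, shape-regular simplicial triangulation of $D$, with $h_K=\operatorname{diam}K$ and $h=\max_Kh_K\le1$. We assume neither an angle condition nor quasi-uniformity. Each $K$ carries nodes $x_i$ and weights $m_{K,i}>0$ that sum to $|K|$. We consider two families of basis functions $\phi_i$.
\begin{itemize}
\item[(A)] \emph{Continuous elements of degree $r=1$.} The $x_i$ are the vertices, the $\phi_i$ are the hat functions, and $m_{K,i}=|K|/(d+1)$. This is the mass lumping used in \cite{DLS}.
\item[(B)] \emph{Discontinuous elements of any degree $r\ge1$.} On the reference simplex, fix a quadrature rule with positive weights that is exact for degree $2r$, for instance a conical product rule \cite{Stroud}. Evaluation at its $q$ nodes maps the polynomials $\mathbb P_r$, with the $L^2$ norm, isometrically into $\R^q$ with the weighted norm. Extend this map to an isometry from a $q$-dimensional polynomial space containing $\mathbb P_r$ onto $\R^q$. The preimages of the unit vectors, mapped affinely to each $K$, are the $\phi_i$. Each index $i$ belongs to a single $K$, and $\int\phi_i\phi_j\dd x=m_{K,i}\delta_{ij}$.
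\end{itemize}

Put $m_i=\sum_Km_{K,i}$. Let $W_h$ be the space of arrays $(w_{K,i})$, with the inner product and norm
\[
(w,z)_h=\sum_{K,i}m_{K,i}w_{K,i}z_{K,i},\qquad\|w\|_h=(w,w)_h^{1/2}.
\]
Let $V_h$ be the subspace of arrays that do not depend on $K$. The orthogonal projection $P_h:W_h\to V_h$ is the weighted average over the simplices that share a node. In case (B), $W_h=V_h$.

We identify $w\in V_h$ with the function $\sum_iw_i\phi_i$. Then $\|w\|\le\|w\|_h$, by Jensen's inequality in case (A) and with equality in case (B). The interpolant $\pi_hg=(g(x_i))_i$ reproduces $\mathbb P_r$ on each simplex. Products and square roots of arrays are taken entrywise, and a continuous function multiplies an array through its nodal values.

The discrete gradient $\nabla_h:V_h\to W_h^d$ is the elementwise gradient in case (A). In case (B) it is the central-flux gradient of \cite{BR},
\begin{equation}\label{eq:dg}
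(\nabla_hw,\mathbf f)_h=\sum_K\int_K\nabla w\cdot\mathbf f\dd x-\sum_F\int_F[\![w]\!]\cdot\{\mathbf f\}\dd S\qquad\forall\,\mathbf f\in V_h^d ,
\end{equation}
where $[\![\cdot]\!]$ and $\{\cdot\}$ denote the normal jump and the average on a face $F$. Let $\divh=-\nabla_h^*$ and $\partial_{h,j}=P_h(\nabla_h)_j$, where adjoints refer to $(\cdot,\cdot)_h$.

The operators $\partial_{h,j}$ are skew-symmetric on $V_h$. In case (A) this follows from the identity $(\partial_{h,j}w,z)_h=\int z\,\partial_jw\dd x$. In case (B) it follows from \eqref{eq:dg} by integration by parts. In particular, $\divh\mathbf f=\sum_j\partial_{h,j}f_j$ for $\mathbf f\in V_h^d$. We define
\[
G=\alpha^\T\nabla_h,\qquad L_{h,v}w=-\tfrac12\sum_j\big(v_j\,\partial_{h,j}w+\partial_{h,j}(v_jw)\big).
\]
Then $G^*=-\divh(\alpha\,\cdot)$, and $L_{h,v}$ is skew-symmetric.

\subsection{The fully discrete scheme}

Given $U^n\in V_h$ with $U^n\ge0$, put
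\[
\psi^n=\sqrt{U^n},\qquad v=\tau b+\sum_k\sigma_k\,\delta B_k^n .
\]
Find $\psi'\in V_h$ such that
\begin{equation}\label{eq:CN}
\psi'-\psi^n=L_{h,v}\bar\psi-\tau G^*G\bar\psi,\qquad\bar\psi=\tfrac12(\psi^n+\psi'),
\end{equation}
and set
\begin{equation}\label{eq:update}
U^{n+1}=(\psi')^2+2\tau P_h\big(|G\bar\psi|^2\big).
\end{equation}
Equation \eqref{eq:CN} is the Crank--Nicolson step for the linear part of \eqref{eq:chi}. In case (A) with $\alpha=I$, the operator $G^*G$ is the usual mass-lumped discretization of $-\Delta$. The update \eqref{eq:update} is explicit. As a function on $D$, the approximate density is
\[
u_h^n=\Big(\sum_i\psi_i^n\phi_i\Big)^2 .
\]
It is nonnegative at every point. Its mass on $K$ is $\sum_im_{K,i}U_i^n$, exactly in case (B) and in the sense of vertex quadrature in case (A).

\section{Nonnegativity, conservation and contraction}\label{sec:structure}

Let $\mathcal H_i$ be the space of families $p=(p_K)$ of vectors, indexed by the simplices that carry the node $i$, with the norm $|p|^2=m_i^{-1}\sum_Km_{K,i}|p_K|^2$. Then \eqref{eq:update} says that
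\begin{equation}\label{eq:norm}
\psi_i^{n+1}=|X_i|,\qquad X_i=\big(\psi_i',\sqrt{2\tau}\,(G\bar\psi)_{\cdot,i}\big)\in\R\times\mathcal H_i .
\end{equation}

\begin{theorem}\label{thm:structure}
For every mesh, every $\tau>0$ and every realization of the noise, the step \eqref{eq:CN}--\eqref{eq:update} is uniquely solvable and has the following properties.
\begin{itemize}
\item[\rm(a)] $U^{n+1}\ge0$.
\item[\rm(b)] $m_i(U_i^{n+1}-U_i^n)=\sum_jF_{ij}$, where $F_{ij}=-F_{ji}$ vanishes unless $i$ and $j$ belong to the same simplex or to adjacent ones. In particular, $\sum_im_iU_i^n$ is conserved.
\item[\rm(c)] Two solutions driven by the same noise satisfy
\[
\big\|\sqrt{U^{n+1}}-\sqrt{\tilde U^{n+1}}\big\|_h\le\big\|\sqrt{U^n}-\sqrt{\tilde U^n}\big\|_h .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Equation \eqref{eq:CN} reads $(2-L_{h,v}+\tau G^*G)\bar\psi=2\psi^n$, and the symmetric part of this operator is positive definite. Property (a) is immediate.

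For (b), put $S_{ij}=\bar\psi_i\sum_Km_{K,j}(G\phi_i)_{K,j}\cdot(G\bar\psi)_{K,j}$. Then
\[
\sum_jS_{ij}=\bar\psi_i(G\phi_i,G\bar\psi)_h,\qquad\sum_jS_{ji}=m_i\big(P_h|G\bar\psi|^2\big)_i .
\]
Testing \eqref{eq:CN} with $2\bar\psi_i\phi_i$ gives (b), with
\[
F_{ij}=2\bar\psi_i\bar\psi_j(L_{h,v}\phi_j,\phi_i)_h+2\tau(S_{ji}-S_{ij}).
\]

For (c), we test \eqref{eq:CN} with $2\bar\psi$ and obtain $\|\psi'\|_h^2+2\tau\|G\bar\psi\|_h^2=\|\psi^n\|_h^2$. This holds for $\psi^n$ of either sign. The map $\psi^n\mapsto(X_i)_i$ is therefore a linear isometry, and \eqref{eq:norm} gives
\[
\sum_im_i\big(|X_i|-|\tilde X_i|\big)^2\le\sum_im_i|X_i-\tilde X_i|^2=\|\psi^n-\tilde\psi^n\|_h^2 .\qedhere
\]
\end{proof}

\section{Error estimate}\label{sec:error}

Throughout this section, we set $\mu=1$ if $r\ge2$ and the fields $\sigma_k$ commute. This includes the cases $M=0$ and $M=1$. Otherwise we set $\mu=1/2$. For noncommuting noise, $1/2$ is the usual limit for methods that use only Brownian increments \cite{CC}. We first prove three lemmas and then state the main result.

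\subsection{Three lemmas}

The first lemma concerns the spatial operators. For an array $w$ we write $\|w\|_*=\max_{K,i}h_K^{-r}|w_{K,i}|$, so that $\|w\|_h\le\|w\|_\infty\le h^r\|w\|_*$.

\begin{lemma}\label{lem:space}
For smooth $g$, $\mathbf f$, $v$, and for $w\in V_h$ and $\bz\in W_h^d$,
\begin{gather}
\|\nabla_h\pi_hg-\pi_h\nabla g\|_*\le C\|g\|_{C^{r+1}},\qquad\|\divh\pi_h\mathbf f-\pi_h\nabla\cdot\mathbf f\|_*\le C\|\mathbf f\|_{C^{r+1}},\label{eq:cons1}\\
\|L_{h,v}\pi_hg-\pi_hL_vg\|_*\le C\|v\|_{C^{r+1}}\|g\|_{C^{r+1}},\label{eq:cons2}\\
\|\nabla_hw\|_\infty\le Ch^{r-1}\|w\|_*,\qquad\|\divh\bz\|_\infty\le Ch^{r-1}\|\bz\|_*,\label{eq:inv}\\
\|L_{h,v}w+P_h(v\cdot\nabla_hw)\|_h\le C\|v\|_{C^1}\|w\|_h .\label{eq:comm}
\end{gather}
\end{lemma}

\begin{proof}
By shape regularity, each simplex has a bounded number of neighbours, all of comparable size. The value of $\nabla_hw$ or $\divh\bz$ at a node of $K$ is thus a combination of boundedly many neighbouring values, with coefficients $O(h_K^{-1})$. This proves \eqref{eq:inv}.

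If $g$ coincides with a polynomial of degree $r$ on $K$ and its neighbours, then $\pi_hg=g$ has no jumps there, and $\nabla_h\pi_hg=\pi_h\nabla g$ at the nodes of $K$. Subtracting a Taylor polynomial gives the first bound in \eqref{eq:cons1}. Applying $P_h$ gives the same bound for $\partial_{h,j}\pi_hg-\pi_h\partial_jg$. The second bound in \eqref{eq:cons1} and \eqref{eq:cons2} follow.

Finally, the operator in \eqref{eq:comm} is $-\frac12\sum_j[\partial_{h,j},v_j]$. It couples only neighbouring nodes, and its entries are $O(\|v\|_{C^1})$.
\end{proof}

The second lemma writes the exact solution, approximately, in the form \eqref{eq:CN}--\eqref{eq:update}. With $\chi^n=\chi(t_n)$ and $v$ as in the $n$-th step, we define
\begin{gather*}
\bq=\alpha^\T\nabla\big(\chi^{n+1}-\tfrac12L_v\chi^{n+1}\big),\qquad\Gamma=\frac{|\bq|^2}{\chi^{n+1}},\qquad\Phi=\chi^{n+1}-\tau\Gamma,\\
\bar\Phi=\tfrac12(\chi^n+\Phi),\qquad\tilde\chi=\big(\Phi^2+2\tau|\bq|^2\big)^{1/2},\qquad\rho=L_v\bar\Phi+\tau\nabla\cdot(\alpha\bq)-(\Phi-\chi^n).
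\end{gather*}

\begin{lemma}\label{lem:time}
Under Assumption~\ref{ass:reg}, the following statements hold.
\begin{itemize}
\item[\rm(a)] $\tilde\chi\ge\chi^{n+1}$ and $\|\tilde\chi-\chi^{n+1}\|_\infty=\OO(\tau^2)$.
\item[\rm(b)] $\bq=\OO(1)$, $\bar\Phi-\chi^n=\OO(\tau^{1/2})$ and $\bq-\alpha^\T\nabla\bar\Phi=\OO(\tau)$.
\item[\rm(c)] $\rho=\rho_1+\OO(\tau^2)$, where $\rho_1=\OO(\tau^{1/2+\mu})$ and $\E[\rho_1\,|\,\mathcal F_{t_n}]=0$.
\item[\rm(d)] $\|\bq/\chi^{n+1}\|_\infty=\OO(\eps^{-\delta})$ for every $\delta>0$. If $\min u_0>0$, this also holds for $\delta=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For an integer $j\ge2$, put $\zeta=(\chi^{n+1})^{1/j}$. The function $\bq$ involves at most two derivatives of $\chi^{n+1}=\zeta^j$. Hence $\bq=\zeta^{j-2}\bq_0$, where $\bq_0$ is a polynomial in $\tau$ and $\delta B^n$ whose coefficients are elements of $\mathfrak A$ evaluated at $t_{n+1}$. In particular, $\bq_0=\OO(1)$.

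Since $\bq/\chi^{n+1}=\zeta^{-2}\bq_0$, taking $j$ large gives (d), by Proposition~\ref{prop:reg}. Taking $j=8$ gives $\Gamma=\zeta^4|\bq_0|^2$ and $\Gamma^2/\chi^{n+1}=|\bq_0|^4$. Because $\tilde\chi^2=(\chi^{n+1})^2+\tau^2\Gamma^2$, we obtain
\[
0\le\tilde\chi-\chi^{n+1}\le\tfrac12\tau^2|\bq_0|^4,
\]
which is (a).

By Proposition~\ref{prop:reg}, every element of $\mathfrak A$ has a Stratonovich--Taylor expansion about $t_n$ with coefficients in $\mathfrak A$. Give $\dd B_k$ the weight $1$ and $\dd t$ the weight $2$. The remainder after the terms of weight at most $j$ is $\OO(\tau^{(j+1)/2})$. To see this, apply the Burkholder--Davis--Gundy inequality to each spatial derivative, integrate over $D$, and use Sobolev embedding. In particular, $\chi^{n+1}-\chi^n=L_v\chi^{n+1}+\OO(\tau)$, and (b) follows.

We now expand
\[
\rho=L_v\bar\Phi+\tau\nabla\cdot(\alpha\bq)+\tau\Gamma-(\chi^{n+1}-\chi^n)
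\]
up to weight $3$, using \eqref{eq:chi} and the polynomial form of $\Gamma$. The terms of weight $1$ cancel. At weight $2$ the terms proportional to $\tau$ cancel. With $I_{lk}=\int_{t_n}^{t_{n+1}}(B_l(s)-B_l(t_n))\circ\dd B_k(s)$, what remains is
\[
\sum_{k,l}L_{\sigma_k}L_{\sigma_l}\chi^n\,\big(\tfrac12\delta B_k^n\,\delta B_l^n-I_{lk}\big)=\tfrac12\sum_{k<l}[L_{\sigma_k},L_{\sigma_l}]\chi^n\,(I_{kl}-I_{lk}).
\]
This has conditional mean zero, and it vanishes if the fields commute. The terms of weight $3$ are odd in the Brownian increments after $t_n$, so they too have conditional mean zero. We let $\rho_1$ be the sum of the terms of weights $2$ and $3$.
\end{proof}

The linear part of the step is an isometry, so any dissipation of the error must come from taking norms in \eqref{eq:norm}. The third lemma quantifies this.

\begin{lemma}\label{lem:node}
Let $\mathcal H$ be a Euclidean space, and let $X=(x,\sqrt{2\tau}\,p)$ and $Y=(y,\sqrt{2\tau}\,q)\ne0$ belong to $\R\times\mathcal H$. Put $\tilde e=|X|-|Y|$. Then, for every $w\in\mathcal H$,
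\[
\tilde e^2\le|X-Y|^2-2\tau\langle w,p-q\rangle+\frac\tau2|w|^2+\tau\,\frac{\frac12|w|^2+2|w||q|}{|Y|}\,|\tilde e| .
\]
\end{lemma}

\begin{proof}
Put $s=|X|/|Y|$ and $\Delta=|X-Y|^2-\tilde e^2=2|X||Y|-2\langle X,Y\rangle$. Then
$2\tau|p-sq|^2\le|X-sY|^2=s\Delta$. By Young's inequality,
\[
2\tau\langle w,p-q\rangle=2\tau\langle w,p-sq\rangle+2\tau(s-1)\langle w,q\rangle\le\Delta+\frac{\tau s}2|w|^2+2\tau|s-1||w||q| .
\]
Since $s=1+\tilde e/|Y|$, the assertion follows.
\end{proof}

\subsection{The main estimate}

\begin{theorem}\label{thm:error}
Let $u_0$ satisfy Assumption~\ref{ass:reg}, let $U^0=\pi_hu_0$, and put
\[
\mathrm{Err}=\max_{0\le n\le n_T}\Big(\E\big\|\psi^n-\sqrt{u(t_n)}\big\|^2+\E\|u_h^n-u(t_n)\|_{L^1(D)}^2\Big)^{1/2}.
\]
\begin{itemize}
\item[\rm(a)] For arbitrary, possibly degenerate $a$,
\[
\mathrm{Err}\le C\,(h^{r-1}+\tau^\mu).
\]
\item[\rm(b)] If $a$ is positive definite on $D$, then for every $\delta\in(0,1)$,
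\[
\mathrm{Err}\le C_\delta\,(h^r+\tau^\mu)^{1-\delta}.
\]
If in addition $\min u_0>0$, this holds with $\delta=0$.
\end{itemize}
The constants depend on $u_0$, the coefficients, $T$, the reference element and the shape regularity. They are independent of $h$ and $\tau$, and no relation between $h$ and $\tau$ is required.
\end{theorem}

\begin{proof}
Put $\eps_0=h^r+\tau^\mu$ and $\eps_1=h^{r-1}+\tau^\mu$. We choose $\eps=\eps_1$ in case (a) and $\eps=\eps_0$ in case (b), so that $\tau\le\eps_0\le\eps$. Conservation of mass bounds $\mathrm{Err}$, so we may assume that $\eps\le1$. We compare $\psi^n$ with $\pi_h\chi^n$, where $\chi=\sqrt{u_\eps}$. The error $e^n=\psi^n-\pi_h\chi^n$ satisfies $\|e^0\|_h\le\eps$.

\smallskip\noindent{\bf Step 1:} We derive the error equation. Fix $n$ and write
\begin{gather*}
e=e^n,\qquad e'=\psi'-\pi_h\Phi,\qquad\bar e=\tfrac12(e+e'),\qquad\tilde e=\psi^{n+1}-\pi_h\tilde\chi,\\
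\bg=G\bar\psi-\pi_h\bq,\qquad\bz=\pi_h\bq-G\pi_h\bar\Phi .
\end{gather*}
Then $G\bar e=\bg+\bz$, and \eqref{eq:CN} gives
\begin{equation}\label{eq:erreq}
e'-e=L_{h,v}\bar e-\tau G^*\bg+R,
\end{equation}
where
\[
R=\pi_h\rho+(L_{h,v}\pi_h-\pi_hL_v)\bar\Phi+\tau(\divh\pi_h-\pi_h\nabla\cdot)(\alpha\bq).
\]
We split $R=R_0+R_1$, with
\[
R_1=\pi_h\rho_1+\sum_k\delta B_k^n\,(L_{h,\sigma_k}\pi_h-\pi_hL_{\sigma_k})\chi^n,\qquad\E[R_1\,|\,\mathcal F_{t_n}]=0 .
\]
Since $v=\OO(\tau^{1/2})$, Lemmas~\ref{lem:space} and~\ref{lem:time} yield
\begin{equation}\label{eq:sizes}
\begin{gathered}
R_0=\OO(\tau\eps_0),\qquad R_1=\OO(\tau^{1/2}\eps_0),\qquad\nabla_hR_1=\OO(\tau^{1/2}\eps_1),\\
\bz=\OO(\eps_0),\qquad G^*\bz=\OO(\eps_1).
\end{gathered}
\end{equation}
For the bounds involving $\eps_1$, we apply \eqref{eq:cons1} to the interpolated parts $\pi_h\rho_1$ and $\pi_h(\bq-\alpha^\T\nabla\bar\Phi)$, and \eqref{eq:inv} to the remaining parts.

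\smallskip\noindent{\bf Step 2:} We establish an energy identity. Let $X_i$ be as in \eqref{eq:norm}, and let
$Y_i=(\Phi(x_i),\sqrt{2\tau}\,\bq(x_i))\in\R\times\mathcal H_i$. Then $\tilde e_i=|X_i|-|Y_i|$, so
\begin{equation}\label{eq:Sigma}
\|\tilde e\|_h^2\le\Sigma^2:=\sum_im_i|X_i-Y_i|^2=\|e'\|_h^2+2\tau\|\bg\|_h^2 .
\end{equation}
We test \eqref{eq:erreq} with $2\bar e$. The transport term drops out, and the terms in $\|\bg\|_h^2$ cancel:
\begin{equation}\label{eq:energy}
\Sigma^2=\|e\|_h^2-2\tau(\bg,\bz)_h+2(R,\bar e)_h .
\end{equation}
This implies $\Sigma^2-\|e\|_h^2\le(\sqrt{2\tau}\|\bz\|_h+\|R\|_h)(\Sigma+\|e\|_h)$, and hence
\begin{equation}\label{eq:apriori}
\max\{\Sigma,\|\bar e\|_h,\|\tilde e\|_h\}\le\|e\|_h+\OO(\eps_0).
\end{equation}
To use the vanishing conditional mean of $R_1$, we write $2\bar e=2e+(e'-e)$ and substitute \eqref{eq:erreq}:
\[
2(R_1,\bar e)_h=2(R_1,e)_h+(R_1,L_{h,v}\bar e)_h-\tau(GR_1,\bg)_h+(R_1,R)_h .
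\]
By \eqref{eq:sizes} and \eqref{eq:apriori}, the identity \eqref{eq:energy} now gives
\begin{equation}\label{eq:master}
\Sigma^2\le\|e\|_h^2+2(R_1,e)_h+\mathrm T+\OO(\tau\eps_0)\|e\|_h+\OO(\tau\eps_0^2),
\end{equation}
where
\[
\mathrm T=(R_1,L_{h,v}\bar e)_h-2\tau(\bz,\bg)_h-\tau(GR_1,\bg)_h .
\]

\smallskip\noindent{\bf Step 3:} We bound $\mathrm T$. Put $\hat\eps=\eps$ in case (a) and $\hat\eps=\eps^{1-\delta}$ in case (b). We claim that
\begin{equation}\label{eq:rec}
\|\tilde e\|_h^2\le\|e\|_h^2+2(R_1,e)_h+\OO(\tau\hat\eps)\|e\|_h+\OO(\tau\hat\eps^2).
\end{equation}

In case (a), we move the derivatives off the error. By skew-symmetry, \eqref{eq:comm} and \eqref{eq:sizes},
\begin{align*}
(R_1,L_{h,v}\bar e)_h&=-(L_{h,v}R_1,\bar e)_h\le\OO(\tau\eps_1)\|\bar e\|_h,\\
-2\tau(\bz,\bg)_h&=-2\tau(G^*\bz,\bar e)_h+2\tau\|\bz\|_h^2\le\OO(\tau\eps_1)\|\bar e\|_h+\OO(\tau\eps_0^2),\\
-\tau(GR_1,\bg)_h&\le\tau^{1/2}\|GR_1\|_h\,\Sigma\le\OO(\tau\eps_1)\,\Sigma .
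\end{align*}
Together with \eqref{eq:Sigma}, \eqref{eq:apriori} and \eqref{eq:master}, this proves \eqref{eq:rec}.

In case (b), we have $v\cdot\nabla_h\bar e=(\alpha^\T a^{-1}v)\cdot(\bg+\bz)$. Thus \eqref{eq:comm} and \eqref{eq:sizes} give
\[
\mathrm T\le2\tau(\bw,\bg)_h+\OO(\tau\eps)\|\bar e\|_h+\OO(\tau\eps^2),\qquad\bw=-\bz-\frac12GR_1-\frac1{2\tau}R_1\,\alpha^\T a^{-1}v .
\]
We have $\tau^{1/2}\eps_1\le C\eps_0$. This is clear if $\mu=1/2$. If $\mu=1$, then $r\ge2$ and $\tau^{1/2}h^{r-1}\le\tau+h^r$. Consequently $\bw=\OO(\eps)$.

Because $|Y_i|\ge\chi^{n+1}(x_i)$, Proposition~\ref{prop:reg} and Lemma~\ref{lem:time}(d) show that
\[
\max_i\frac{|\bw_{\cdot,i}|^2+|\bw_{\cdot,i}|\,|\bq(x_i)|}{|Y_i|}=\OO(\eps^2/\eps)+\OO(\eps^{1-\delta})=\OO(\hat\eps).
\]
We apply Lemma~\ref{lem:node} at each node with $w=\bw_{\cdot,i}$, multiply by $m_i$ and sum. This gives
\[
\|\tilde e\|_h^2\le\Sigma^2-2\tau(\bw,\bg)_h+\OO(\tau\eps^2)+\OO(\tau\hat\eps)\|\tilde e\|_h .
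\]
When we insert \eqref{eq:master}, the terms $2\tau(\bw,\bg)_h$ cancel, and \eqref{eq:rec} follows from \eqref{eq:apriori}.

\smallskip\noindent{\bf Step 4:} We conclude by Gr\"onwall's lemma. By Lemma~\ref{lem:time}(a), $\|e^{n+1}\|_h\le\|\tilde e\|_h+\OO(\tau^2)$. Since $\tau\le\hat\eps$, the bound \eqref{eq:apriori} shows that \eqref{eq:rec} also holds with $e^{n+1}$ in place of $\tilde e$.

The error $e^n$ is $\mathcal F_{t_n}$-measurable and has all moments, so $\E(R_1,e^n)_h=0$. Taking expectations and using Young's inequality, we obtain
\[
\E\|e^{n+1}\|_h^2\le(1+\tau)\,\E\|e^n\|_h^2+C\tau\hat\eps^2 .
\]
Hence $\max_n\E\|e^n\|_h^2\le C\hat\eps^2$. By the interpolation error bound and \eqref{eq:hell},
\[
\big\|\psi^n-\sqrt{u(t_n)}\big\|\le\|e^n\|_h+\|\pi_h\chi^n-\chi^n\|+\big\|\chi^n-\sqrt{u(t_n)}\big\|\le\|e^n\|_h+\OO(h^{r+1})+\eps .
\]
Finally,
\begin{equation}\label{eq:L1}
\|u_h^n-u(t_n)\|_{L^1(D)}\le\big(\|\psi^n\|+\|\sqrt{u(t_n)}\|\big)\,\big\|\psi^n-\sqrt{u(t_n)}\big\|,
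\end{equation}
and the first factor is bounded by conservation of mass.
\end{proof}

The initial data of Theorem~\ref{thm:barrier} are smooth and strictly positive, so Theorem~\ref{thm:error} applies to the very problems on which linear methods fail. Contraction also allows us to remove all regularity assumptions on $u_0$. Divide each $K$ into pieces of measure $m_{K,i}$, and let $D_i$ be the union of the pieces attached to the node $i$.

\begin{corollary}\label{cor:L1}
Let $u_0\in L^1(D)$ be nonnegative, and let $U_i^0=m_i^{-1}\int_{D_i}u_0\dd x$. If $r\ge2$, or if $a$ is positive definite, then $\mathrm{Err}\to0$ as $h\to0$ and $\tau\to0$ in any manner.
\end{corollary}

\begin{proof}
Let $g$ be smooth and strictly positive. The reverse triangle inequality in each $L^2(D_i)$ gives
\[
\big\|\sqrt{U^0}-\pi_hg\big\|_h\le\|\sqrt{u_0}-g\|+h\|\nabla g\|_\infty .
\]
We apply Theorem~\ref{thm:error} to the datum $g^2$. By Theorem~\ref{thm:structure}(c) and \eqref{eq:hell},
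\[
\limsup_{h,\tau\to0}\ \max_n\Big(\E\big\|\psi^n-\sqrt{u(t_n)}\big\|^2\Big)^{1/2}\le2\|\sqrt{u_0}-g\| .
\]
The right-hand side can be made arbitrarily small, and \eqref{eq:L1} completes the proof.
\end{proof}

We end with the limitations of these results. Theorem~\ref{thm:structure} is algebraic and applies equally to bounded domains with no-flux conditions, but the error analysis has been carried out only on the torus. The order $r$ in Theorem~\ref{thm:error}(b) is that of the energy norm, and we do not know whether it can be raised to $r+1$. For data with nondegenerate zeros, such as $1+\cos2\pi x_1$, we have proved convergence but no rate. Finally, the noise in \eqref{eq:spde} is linear in $u$. The update \eqref{eq:CN}--\eqref{eq:update} stays nonnegative and conservative when $v$ depends on $U^n$, which suggests a scheme for regularized Dean--Kawasaki equations. We have not proved its convergence.

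\end{document}
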